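# Which matrix orthogonal polynomials abelianize?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertola showed that scalar biorthogonality on an $r$-sheeted compact Riemann surface produces $r\times r$ matrix biorthogonal polynomials. We turn this into an equivalence: we give an intrinsic necessary and sufficient condition for an arbitrary matrix weight to come from scalar biorthogonality, and we determine when the surface is unique. A rational weight arises from Bertola's construction, on a smooth connected curve, if and only if its determinant is not identically zero. No genericity or diagonalizability is needed. We compute the genus and show that the scalar biorthogonal sections can be made to exist whenever the matrix polynomials do. Positive weights that abelianize do so with positive scalar weights.

## 1. Introduction

### 1.1 Setting

Fix $r\ge2$. Let $K=\mathbb C(z)$, and let $\mathcal O_c\subset K$ be the local ring at $c\in\mathbb P^1$. Let $\sigma$ be a positive $\sigma$-finite Borel measure on $\mathbb C$ without atoms. A *weight* is a measurable function $W:\mathbb C\to M_r(\mathbb C)$, not almost everywhere zero, whose moments $\mu_k=\int z^kW\,d\sigma$ converge absolutely. Contour integrals are included by absorbing $dz/|dz|$ into $W$.

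Put $\Delta_k=\det(\mu_{i+j})_{0\le i,j<k}$, with $\Delta_0=1$. If $\Delta_k\ne0$, there are unique monic matrix polynomials $P_k,P_k'$ of degree $k$ with
$$\int P_kWz^j\,d\sigma=\int z^jWP'_k\,d\sigma=0\qquad(0\le j<k).$$
The matrix $H_k=\int P_kWP_k'\,d\sigma$ has determinant $\Delta_{k+1}/\Delta_k$.

Call a line bundle *acyclic* if $H^0=H^1=0$. On a curve with canonical bundle $\omega$, these are the bundles $\mathcal X\otimes\sqrt\omega$ of [Be], with $\mathcal X$ flat, unitary and off the theta divisor.

**Definition.** An *abelianization* of $W$ consists of

- a compact connected Riemann surface $C$ and a map $Z:C\to\mathbb P^1$ of degree $r$, with pole divisor $\Xi$;
- acyclic line bundles $L,L'$ on $C$;
- a basis of $H^0(L(\Xi))$ written as a column $\varphi$, and a basis of $H^0(L'(\Xi))$ written as a row $\varphi'$;
- a scalar weight, that is, a measurable section $\nu$ of $(L\otimes L')^{-1}$,

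such that
$$W(z)=\sum_{Z(p)=z}\nu(p)\,\varphi(p)\varphi'(p)\qquad\text{for $\sigma$-a.e. }z.\tag{1}$$
Its scalar pairing is $\langle\psi,\psi'\rangle=\int\sum_{Z(p)=z}\nu(p)\psi(p)\psi'(p)\,d\sigma(z)$.

The abelianization is *dual* if $L'=\omega\otimes L^{-1}$. Then $\nu=Y/dZ$ for a function $Y$, and (1) is exactly Bertola's weight $W\,dz=\Phi\Lambda\Phi^\vee$.

Write $\Xi=p_1+\dots+p_r$. For $0\le l\le r$, let $D_{kr+l}$ be the Gram determinant of the pairing on sections of $L$ and $L'$ with poles bounded by $k\Xi+p_1+\dots+p_l$. Call the abelianization *normal* if, for some ordering of the $p_a$ and all $k$,
$$\Delta_k\Delta_{k+1}\ne0\ \Longrightarrow\ D_{kr+l}\neq0\quad(0\le l\le r).$$

### 1.2 Known results

Bertola's main theorem [Be, Theorem 3.5] starts from dual data with all $D_n\ne0$. It shows that the scalar biorthogonal sections, taken $r$ at a time, give matrix biorthogonal polynomials for the weight (1).

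The known converses are partial.

- Bertola [Be, §3.3] sketches one for generic rational $W$, using the curve $\det(y-W(z))=0$. It diagonalizes $W$, so it cannot apply to $\left(\begin{smallmatrix}1&z\\0&1\end{smallmatrix}\right)$. He also points out that this curve is not invariant under $W\mapsto MWM'$ with constant $M,M'$, although the polynomials essentially are.
- Charlier [Ch] treats all diagonalizable rational weights. He identifies the matrix Christoffel–Darboux kernel with a scalar reproducing kernel. His function spaces are in general proper subspaces of Riemann–Roch spaces, for example for $\left(\begin{smallmatrix}1&1\\z^3&1\end{smallmatrix}\right)$. So his scalar kernel need not be a Christoffel–Darboux kernel.
- Particular $2\times2$ families were reduced to scalar orthogonality in genus zero by Groot and Kuijlaars [GK], and recently, for non-rational weights, by Alves [Al].

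To my knowledge, no characterization was known, even for rational weights.

### 1.3 New results

Since $\sigma$ has no atoms, measurable functions modulo null sets form a $K$-vector space. Choose a basis $w_1,\dots,w_d$ of the $K$-span of the entries of $W$. Every weight then takes the form
$$W=w_1R_1+\dots+w_dR_d,\qquad R_j\in M_r(K),\tag{2}$$
and the $R_j$ are linearly independent over $K$.

A *smooth field* is a unital $K$-subalgebra $B\subset M_r(K)$ that is a field and has the following property: each $X\in B$ is regular at every $c\in\mathbb P^1$ where its characteristic polynomial is regular. Equivalently, for every $c$, the elements of $B$ integral over $\mathcal O_c$ lie in $M_r(\mathcal O_c)$. This is a finite test on one integral basis over $\mathbb C[z]$ and one at infinity. Unital $K$-subalgebras of smooth fields are smooth fields.

**Theorem A (arbitrary weights).** *The weight (2) has an abelianization if and only if $\det R_1\not\equiv0$ and both*
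$$B=K[R_jR_1^{-1}:1\le j\le d]\quad\text{and}\quad B'=K[R_1^{-1}R_j:1\le j\le d]$$
*are smooth fields. In that case the following hold.*

1. *Let $S_W\to\mathbb P^1$ be the cover with function field $B$. It is independent of the choices in (2). It is invariant under $W\mapsto hMWM'$, where $M,M'\in GL_r(\mathbb C)$ and $h$ is a scalar function that is nonzero a.e. In every abelianization, $Z$ factors through $S_W$.*
2. *If $[B:K]=r$, the abelianization is unique up to isomorphism and null sets. Otherwise there are abelianizations of arbitrarily large genus.*
3. *A dual abelianization exists if and only if $K[R_1G,\dots,R_dG]$ is a smooth field for some $G\in GL_r(\mathbb C)$.*

For $R\in GL_r(K)$, let $k_1(c)\le\dots\le k_r(c)$ be its Smith exponents at $c\in\mathbb P^1$. Thus $R=U\operatorname{diag}(t^{k_i})V$, with $U,V\in GL_r(\mathcal O_c)$ and $t=z-c$ or $t=1/z$. Call $R$ *trivial* if it is a scalar function times a constant matrix.

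**Theorem B (rational weights).** *Let $W=wR$, with $w$ any scalar function and $R\in M_r(K)$. Then $W$ has an abelianization if and only if $\det R\not\equiv0$. In that case it has one that is dual and normal.*

*More precisely, let $R$ be invertible and nontrivial. There is a nonempty Zariski-open set $\Omega\subset GL_r(\mathbb C)$ such that, for $G\in\Omega$, the curve $\det(y-R(z)G)=0$ is irreducible, and its smooth model carries a dual abelianization with $Y=(w\circ Z)\,y$. Its genus is*
$$g=1-r+\frac12\sum_{c\in\mathbb P^1}\sum_{i<j}\big(k_j(c)-k_i(c)\big).\tag{3}$$
*For a dense set of $G$ this abelianization is normal.*

So for these weights Bertola's hypothesis $D_n\ne0$ can always be met once the matrix polynomials exist. Compared with [Ch], Jordan blocks are allowed, and the scalar spaces are always full Riemann–Roch spaces.

**Theorem C (positivity).** *Suppose $\sigma$ is supported on $\mathbb R$, and $W$ is Hermitian positive semidefinite and has an abelianization. Then it has one with an antiholomorphic involution $\tau$ of $C$ such that*
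$$Z\circ\tau=\overline Z,\qquad L'=\overline{\tau^*L},\qquad \varphi'(p)=\varphi(\tau p)^\dagger .$$
*The scalar weight is nonnegative on the fixed set of $\tau$ and zero elsewhere.*

*If $W=wR$ with $R$ nontrivial, this abelianization can also be taken dual, normal and of genus (3), with every point over $\mathbb R\cup\{\infty\}$ fixed by $\tau$.*

The obstruction in Theorem A is invisible in any finite degree, but it does obstruct the full sequence of polynomials.

**Corollary D.**

1. *Let $W$ be any weight with $\Delta_1\cdots\Delta_{N+1}\ne0$, where $N\ge1$. Then $(P_k,P_k',H_k)_{k\le N}$ also belong to a weight with a dual normal abelianization of genus at most $(r-1)(rN-1)$.*
2. *Suppose $\sigma$ has compact support in $\mathbb R$ and all $\Delta_k\neq0$. Then $(P_k)_{k\ge0}$ is the monic sequence of some abelianizable weight, on any contour or atomless measure, if and only if $W$ satisfies the criterion of Theorem A.*

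**Credit for the methods.** Lemma 1 is the classical spectral correspondence [BNR, Bv]. For a single vector bundle, the covers in Proposition 5 are the usual spectral covers; see [BNR] and, recently, [Ni]. Here one cover must serve two bundles at once. Hermitian forms of the intertwining relation (7) appear in [TZ] for constant matrices and in [DMR] for polynomial ones. Twisting by $G$ is a multiplicative analogue of the Mishchenko–Fomenko argument shift. The sum in (3) is familiar from dimension formulas for multiplicative Hitchin systems [HM]. The point of Theorem B is that it holds for every invertible $R$, however degenerate.

## 2. Line bundles and smooth fields

We use a standard fact. Let $\pi:S\to\mathbb P^1$ be a finite map from a smooth connected curve. A vector bundle on $\mathbb P^1$ with a compatible $\pi_*\mathcal O_S$-module structure is $\pi_*E$ for a unique coherent sheaf $E$ on $S$ [Ha, Ex. II.5.17]. This sheaf is torsion-free, so it is a vector bundle.

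Let $L$ be acyclic on $C$. Then $Z_*L$ has no cohomology, so $Z_*L\cong\mathcal O(-1)^r$ by the Birkhoff–Grothendieck theorem. Hence the entries of $\varphi$ form a global frame of $Z_*(L(\Xi))$, and
$$H^0(L(k\Xi))=\{u(Z)\varphi:\ u\text{ a polynomial row vector},\ \deg u<k\}.\tag{4}$$
The same holds for $L'$, with sections $\varphi'v(Z)$. If (1) holds, then
$$\langle u(Z)\varphi,\ \varphi'v(Z)\rangle=\int uWv\,d\sigma.\tag{5}$$

In particular, $D_{kr}\neq0$ if and only if $\Delta_k\ne0$. In that case the entries of $P_k(Z)\varphi$ form a basis of the sections in $H^0(L((k+1)\Xi))$ orthogonal to $H^0(L'(k\Xi))$. The analogous statement holds for $\varphi'P'_k(Z)$. This recovers Bertola's theorem, for two independent bundles and with no condition on the intermediate $D_n$.

Since $\varphi$ and $\varphi'$ are frames, there are $K$-algebra embeddings $\rho,\rho':\mathbb C(C)\to M_r(K)$ defined by
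$$f\varphi=\rho(f)(Z)\,\varphi,\qquad f\varphi'=\varphi'\,\rho'(f)(Z).$$
Over a non-critical value $z$ with preimages $q_1,\dots,q_r$, let $\Phi(z)$ have columns $\varphi(q_a)$ and let $\Phi'(z)$ have rows $\varphi'(q_a)$. We use local trivializations of $L(\Xi)$ and $L'(\Xi)$. Both matrices are invertible, also at $z=\infty$ if it is non-critical, and
$$\rho(f)=\Phi\operatorname{diag}(f(q_a))\Phi^{-1},\qquad \rho'(f)=\Phi'^{-1}\operatorname{diag}(f(q_a))\Phi'.\tag{6}$$

**Lemma 1.** *Fix $(C,Z)$. The map $(L,\varphi)\mapsto\rho$ is a bijection from isomorphism classes of such pairs to $K$-embeddings $\mathbb C(C)\to M_r(K)$ whose image is a smooth field. The same holds for $(L',\varphi')\mapsto\rho'$.*

*Proof.* A function is integral over $\mathcal O_c$ exactly when it has no pole over $c$. Such a function preserves the stalk of $Z_*(L(\Xi))$ at $c$, so the image of $\rho$ is smooth.

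Conversely, suppose the image of $\rho$ is smooth. Then $u\mapsto u\rho(f)$ makes the sheaf of row vectors $\mathcal O^r$ a $Z_*\mathcal O_C$-module. It is therefore $Z_*M$ for a unique line bundle $M$. The bundle $L=M(-\Xi)$ has direct image $\mathcal O(-1)^r$, so it is acyclic. The standard frame gives $\varphi$. These constructions are mutually inverse. For $\rho'$, transpose. ∎

**Lemma 2.** *Given $C,Z,L,L',\varphi,\varphi'$, a weight has the form (1) if and only if*
$$\rho(f)W=W\rho'(f)\quad\text{a.e., for every }f\in\mathbb C(C).\tag{7}$$

*Proof.* Equation (1) says that $\Phi^{-1}W\Phi'^{-1}$ is diagonal a.e. By (6), equation (7) says that this matrix commutes with $\operatorname{diag}(f(q_a))$. A primitive element $f$ of $\mathbb C(C)/K$ separates the points of all but finitely many fibres. So the two conditions agree. ∎

**Lemma 3.** *Let $L'=\omega\otimes L^{-1}$, which is acyclic by Serre duality. Then*
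$$J=\sum_{Z(p)=z}\frac{\varphi(p)\varphi'(p)}{dZ(p)}$$
*is a constant invertible matrix, and $\rho(f)J=J\rho'(f)$. By changing the basis $\varphi'$, one can make $J$ any invertible matrix.*

*Proof.* The trace of a holomorphic differential under a finite map is holomorphic. Apply this to $\varphi\varphi'$ over $\mathbb C$, and to $Z^{-2}\varphi\varphi'$ near infinity. It follows that $J\,dz$ is holomorphic on $\mathbb C$ with at most a double pole at infinity. So $J$ is constant. At a general point $\Phi^{-1}J\Phi'^{-1}$ is diagonal and invertible, which gives invertibility and the intertwining relation. Replacing $\varphi'$ by $\varphi'M$ replaces $J$ by $JM$. ∎

## 3. A common smooth cover for two bundles

Write $\operatorname{disc}A$ for the discriminant of the characteristic polynomial of $A$.

**Lemma 4.** *Let $m\geq2$.*

*(a) Let $\mathcal O$ be the local ring of a point on a smooth complex curve with function field $B$. Let $A\in M_m(\mathcal O)$ satisfy $\operatorname{ord}\operatorname{disc}A\le1$. Then $B[A]$ is a product of fields of total degree $m$, and the integral closure of $\mathcal O$ in it is $\mathcal O[A]$. The total ramification $\sum(e_p-1)$ over the point equals $\operatorname{ord}\operatorname{disc}A$.*

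*(b) The hypersurface $\Sigma=\{\operatorname{disc}=0\}\subset M_m(\mathbb C)$ is irreducible. For any non-scalar $Q\in M_m(\mathbb C)$, there is $A_0\in\Sigma$ such that $\operatorname{disc}(A_0+tQA_0)$ has a simple zero at $t=0$.*

*Proof.* (a) The characteristic polynomial is separable. If $\widetilde{\mathcal O}$ is the integral closure, the index formula for discriminants in characteristic zero gives
$$\operatorname{ord}\operatorname{disc}A=\sum(e_p-1)+2\operatorname{length}\big(\widetilde{\mathcal O}/\mathcal O[A]\big).$$
The claims follow.

(b) The set $\Sigma$ consists of the conjugates of upper triangular matrices whose first two diagonal entries agree. It is thus the image of an irreducible variety.

Choose $e_1$ not an eigenvector of $Q$, and extend it to a basis with
$$Qe_1=e_2+\dots+e_m.\tag{8}$$
Take $A_0=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)\oplus\operatorname{diag}(2,\dots,m-1)$. The first column of $A_0+tQA_0-I$ is $tQe_1$, so
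$$\det(A_0+tQA_0-I)=-(m-2)!\,t+O(t^2).$$
Hence the two eigenvalues near $1$ are the roots of $(y-1)^2+a(t)(y-1)+b(t)$, where $a(0)=0$ and $b$ has a simple zero at $0$. The other eigenvalues are simple. So the discriminant is a unit times $a^2-4b$, which has a simple zero. ∎

**Proposition 5.** *Let $R\in GL_r(K)$, and suppose $B$ and $R^{-1}BR$ are smooth fields. Then there is a field $F\supset B$ of degree $r$ over $K$ such that $F$ and $R^{-1}FR$ are smooth fields.*

*More precisely, suppose $m=r/[B:K]\ge2$. Let $\mathcal U_n$ be the space of $A\in M_r(K)$ that commute with $B$ and for which both $A$ and $R^{-1}AR$ are polynomial of degree at most $n$. For each large $n$, one can take $F=B[A]$ for all $A$ in a nonempty Zariski-open subset of $\mathcal U_n$. The genus of $F$ tends to infinity with $n$.*

*Proof.* The space of columns $K^r$ has dimension $m$ over $B$. If $m=1$, take $F=B$. Assume $m\ge2$, and let $\pi:S\to\mathbb P^1$ be the curve of $B$.

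By the two smoothness hypotheses, the subsheaves $\mathcal O^r$ and $R\mathcal O^r$ of $K^r$ are $\pi_*\mathcal O_S$-modules. They define rank $m$ bundles $E,E'$ on $S$ with the same generic fibre $K^r$. Choose a finite set $T\supset\pi^{-1}(\infty)$ outside which $E=E'$. Inside $\operatorname{End}_B(K^r)$ put
$$\mathcal H=\mathcal End(E)\cap\mathcal End(E').$$
This is a vector bundle of rank $m^2$ on $S$. With $\Xi_S=\pi^*\infty$, we have $\mathcal U_n=H^0(S,\mathcal H(n\Xi_S))$.

Filter $\mathcal H$ by subbundles with line bundle quotients. This shows that, for large $n$, we have $H^1(\mathcal H(n\Xi_S-2s))=0$ for all $s\in S$. So $\mathcal U_n$ surjects onto the $1$-jets at every point. Put $A_s=A$ if $\pi(s)\ne\infty$, and $A_s=z^{-n}A$ otherwise. Discriminants in this proof are taken over $B$.

*Points of $T$.* By the elementary divisor theorem, $E_s$ has a basis $(e_i)$ such that suitable multiples $t^{a_i}e_i$ form a basis of $E'_s$. Here $t$ is a local parameter. In this basis $\operatorname{diag}(1,\dots,m)$ belongs to $\mathcal H_s$. Hence $\operatorname{disc}A_s$ is a unit at $s$ for all $A$ in a nonempty Zariski-open set.

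*Points outside $T$.* Consider the jets $A_0+tA_1$ whose discriminant vanishes to order at least two. By Lemma 4(b), they form a proper closed subset of the irreducible hypersurface $\Sigma\times M_m(\mathbb C)$. So they have codimension at least two. The algebraic set
$$\{(s,A)\in(S\setminus T)\times\mathcal U_n:\ \operatorname{ord}_s\operatorname{disc}A\ge2\}$$
therefore has dimension less than $\dim\mathcal U_n$. Its projection to $\mathcal U_n$ is not Zariski dense.

Thus, for all $A$ in a nonempty Zariski-open set, Lemma 4(a) applies to $A_s$ at every $s$. The algebra $F=B[A]$ is a product of fields of total degree $m$ over $B$. Its elements integral at $s$ form the ring $\mathcal O_{S,s}[A_s]\subset\mathcal H_s$.

*$F$ is a field.* An idempotent $\varepsilon=\sum_{j<m}b_jA^j$, with $b_j\in B$, is integral at every point. So $b_j$ is regular off $\Xi_S$, and $z^{nj}b_j$ is regular on $\Xi_S$. For $j\geq1$, the function $b_j$ is then holomorphic on $S$ and has a zero, so it vanishes identically. Thus $\varepsilon\in B$, and $\varepsilon$ is $0$ or $1$.

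*Smoothness.* An element of $F$ integral over $\mathcal O_c$ preserves $E_s$ and $E_s'$ for every $s$ over $c$. It therefore preserves $\bigcap_sE_s=\mathcal O_c^r$ and $\bigcap_sE'_s=R\mathcal O_c^r$. So both $F$ and $R^{-1}FR$ are smooth.

*Genus.* The function $\operatorname{disc}A$ has pole divisor $m(m-1)n\Xi_S$ and simple zeros. By Lemma 4(a), each zero is a branch point of the cover of $S$. By Riemann–Hurwitz, the genus tends to infinity with $n$. ∎

## 4. Proof of Theorem A

Since the $w_j$ are independent over $K$, condition (7) is equivalent to
$$\rho(f)R_j=R_j\rho'(f)\qquad\text{for all }f\text{ and }j.\tag{9}$$

**Necessity.** Suppose an abelianization exists, and put $F=\rho(\mathbb C(C))$ and $F'=\rho'(\mathbb C(C))$. The space $K^r$ is one-dimensional over each of these fields. In particular, each is its own centralizer in $M_r(K)$.

By (9), $\ker R_1$ is an $F'$-subspace of $K^r$. Since $R_1\neq0$, this kernel is zero. Again by (9), $R_jR_1^{-1}$ commutes with $F$, and $R_1^{-1}R_j$ commutes with $F'$. Hence $B\subset F$ and $B'\subset F'$. By Lemma 1, both are smooth fields.

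**Sufficiency.** We have $B'=R_1^{-1}BR_1$. Apply Proposition 5 with $R=R_1$. Let $(C,Z)$ be the cover with function field $F$, let $\rho$ be the inclusion of $F$, and put $\rho'=R_1^{-1}\rho R_1$. Lemma 1 supplies $L,L',\varphi,\varphi'$. Since $R_jR_1^{-1}\in F$, relation (9) holds. Lemma 2 then supplies $\nu$.

**Part 1.** The space $\mathcal V=\operatorname{span}_K(R_j)$ does not depend on the basis $(w_j)$. The field $B$ is generated by the quotients $X_1X_2^{-1}$ of nonzero elements of $\mathcal V$, so it is also independent of the basis. The substitution $W\mapsto hMWM'$ replaces $B$ by $MBM^{-1}$. The inclusion $B\subset F$ gives the factorization of $Z$.

**Part 2.** If $[B:K]=r$, every abelianization has $F=B$ and $\rho'=R_1^{-1}\rho R_1$. This determines $(C,Z)$. Lemma 1 determines the bundles and bases, and (1) determines $\nu$ over almost every $z$. If $[B:K]<r$, use the last assertion of Proposition 5.

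**Part 3.** For a dual abelianization, put $G=J^{-1}$ with $J$ as in Lemma 3. By (9), each $R_jG$ commutes with $F$, so it lies in $F$. Hence $K[R_1G,\dots,R_dG]$ is a smooth field.

Conversely, suppose this algebra is a smooth field. By Proposition 5 with $R=I$, it lies in a smooth field $F$ of degree $r$. Lemma 1 gives $(L,\varphi)$. Take $L'=\omega\otimes L^{-1}$, and choose $\varphi'$ with $J=G^{-1}$. Then $\rho'=G\rho G^{-1}$, and (9) holds. ∎

## 5. Proof of Theorem B

Theorem A shows that $\det R\not\equiv0$ is necessary. Assume it from now on. We must find a suitable $G$. We can no longer enlarge the family of perturbations as in Proposition 5, since only constant matrices are available. The main step is to show that they suffice at every zero and pole of $R$.

### 5.1 Local diagonalization

Fix $c\in\mathbb P^1$ and a Smith form $R=U(t)\Lambda(t)V(t)$, where $\Lambda=\operatorname{diag}(t^{k_i})$. Group the indices into blocks of equal $k_i$.

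For $x\in M_r(\mathbb C)$, let $x^+$ and $x^-$ be its block upper and block lower triangular parts. Both include the diagonal blocks. Let $\mathcal P$ be the set of pairs $(x,\delta)$ with $x^\pm$ invertible and $\delta$ diagonal with distinct nonzero entries. It is Zariski open in an affine space. Define
$$\Gamma(x,\delta)=\big(U(0)\,x^+\delta\,(x^-)^{-1}V(0)\big)^{-1}.$$

**Lemma 6.** *The map $\Gamma:\mathcal P\to GL_r(\mathbb C)$ is a submersion on a nonempty Zariski-open set $\mathcal P_0$. If $(x,\delta)\in\mathcal P_0$ and $G=\Gamma(x,\delta)$, then near $t=0$*
$$RG=\Psi(t)\operatorname{diag}\big(t^{k_i}/\delta_i(t)\big)\Psi(t)^{-1},\tag{10}$$
*where $\Psi$ and the $\delta_i$ are holomorphic, $\Psi(0)=U(0)x^+$, and $\delta_i(0)=\delta_i$.*

*Proof.* The differential of $(x,\delta)\mapsto x^+\delta(x^-)^{-1}$ at $(I,\delta)$ is
$$(\xi,\eta)\longmapsto \xi^+\delta-\delta\xi^-+\eta .$$
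For $i\ne j$, its $(i,j)$ entry is $\delta_j\xi_{ij}$, $-\delta_i\xi_{ij}$ or $(\delta_j-\delta_i)\xi_{ij}$, according as $k_i<k_j$, $k_i>k_j$ or $k_i=k_j$. Its diagonal is $\eta$. So it is surjective, which proves the first claim.

Define
$$X_t(x)_{ij}=t^{\max(k_i-k_j,0)}x_{ij},\qquad \widetilde X_t(x)_{ij}=t^{\max(k_j-k_i,0)}x_{ij}.$$
Then $X_t\Lambda=\Lambda\widetilde X_t$, $X_0=x^+$ and $\widetilde X_0=x^-$. Consider the equation
$$X_t(x(t))\,\delta(t)\,\widetilde X_t(x(t))^{-1}=\big(V(t)\,G\,U(t)\big)^{-1}.$$
At $t=0$ it is solved by $(x,\delta)$, where the left side is a submersion. The implicit function theorem gives a holomorphic solution with this initial value. For that solution,
$$RG=U\Lambda(VGU)U^{-1}=U\Lambda\widetilde X_t\delta^{-1}X_t^{-1}U^{-1}=(UX_t)\,\Lambda\delta^{-1}(UX_t)^{-1}.\qquad∎$$

The image $\Gamma(\mathcal P_0)$ is constructible and has nonempty Euclidean interior. So it contains a nonempty Zariski-open set $\Omega_c$.

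### 5.2 The global curve

Let $R$ be nontrivial, and write $\dot R=dR/dz$. The matrix $\dot RR^{-1}$ is not identically scalar, since otherwise all ratios of nonzero entries of $R$ would be constant. Let $T$ be the finite set consisting of $\infty$, the poles of $R$ and $R^{-1}$, and the points where $\dot RR^{-1}$ is scalar. We impose three conditions on $G$.

**(i)** $G\in\Omega_c$ for all $c\in T$.

**(ii)** $\operatorname{disc}(RG)$ has only simple zeros outside $T$.

For $c\notin T$ we have $R(c+t)G=A_0+tQA_0+O(t^2)$, where $A_0=R(c)G$ and $Q=\dot R(c)R(c)^{-1}$ is not scalar. By Lemma 4(b), the matrices $G$ that fail (ii) at $c$ have codimension at least two. As $c$ runs over a curve, the dimension count in Proposition 5 shows that (ii) holds on a nonempty Zariski-open set.

**(iii)** Every constant matrix that commutes with $R(z)G$ for all $z$ is scalar.

Choose $z_1,z_2\notin T$ with $Q=R(z_2)R(z_1)^{-1}$ not scalar. A matrix as in (iii) commutes with $A_0=R(z_1)G$ and with $Q$. The requirement that only scalars do so is a Zariski-open rank condition on $A_0$. It holds when $A_0$ is diagonal with distinct nonzero entries in a basis satisfying (8). So (iii) also holds on a nonempty Zariski-open set.

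Let $\Omega$ be the intersection of these open sets. Take $G\in\Omega$ and put $F=K[RG]$. By (ii), $F$ is a product of fields of total degree $r$.

Suppose the characteristic polynomial of $X\in F$ is regular at $c$. If $c\notin T$, then $X\in\mathcal O_c[RG]$ by Lemma 4(a). If $c\in T$, then (10) shows that $\Psi^{-1}X\Psi$ is diagonal. Its entries are the eigenvalues of $X$, so they are bounded. In both cases $X$ is regular at $c$.

In particular, an idempotent of $F$ is regular on all of $\mathbb P^1$. It is therefore constant, and by (iii) it is $0$ or $1$. So $F$ is a smooth field of degree $r$.

Let $(C,Z)$ be its curve, and let $y$ be the function with $\rho(y)=RG$. Take $(L,\varphi)$ from Lemma 1. Take the dual bundle $L'$, with $J=G^{-1}$ in Lemma 3. Then
$$R=\rho(y)J=\sum_{Z(p)=z}y(p)\frac{\varphi(p)\varphi'(p)}{dZ(p)}.$$
Multiplying by $w$ gives the asserted dual abelianization.

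### 5.3 The genus

By (10), $Z$ is unramified over $T$. Since the $\delta_i(0)$ are distinct and nonzero,
$$\operatorname{ord}_c\operatorname{disc}(RG)=2\sum_{i<j}k_i(c)\qquad(c\in T).$$
By Lemma 4(a), the total ramification $\beta$ is the number of zeros of the discriminant outside $T$. Hence $\beta=-2\sum_c\sum_{i<j}k_i(c)$. Also,
$$\sum_c\sum_{i<j}\big(k_i(c)+k_j(c)\big)=(r-1)\sum_c\operatorname{ord}_c\det R=0.$$
Adding gives $\beta=\sum_c\sum_{i<j}(k_j(c)-k_i(c))$. Now $2g-2=-2r+\beta$ gives (3).

### 5.4 Normality

Consider any abelianization with $Z$ unramified over infinity. Suppose $\Delta_k\Delta_{k+1}\ne0$, so that $H_k$ is invertible. Put
$$\psi=\Phi(\infty)^{-1}P_k(Z)\varphi,\qquad \psi'=\varphi'P_k'(Z)\Phi'(\infty)^{-1}.$$
The polynomials are monic. So, as sections of $L((k+1)\Xi)$ and $L'((k+1)\Xi)$, the entries $\psi_a$ and $\psi'_a$ vanish at $p_b$ for $b\ne a$, and do not vanish at $p_a$.

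Hence $\psi_1,\dots,\psi_l$ span a complement of $H^0(L(k\Xi))$ in $H^0(L(k\Xi+p_1+\dots+p_l))$. The same holds for $\psi'$. By (5), these sections are orthogonal to $H^0(L'(k\Xi))$ and $H^0(L(k\Xi))$ respectively. Therefore $D_{kr+l}\ne0$ if and only if the $l$-th leading principal minor of
$$\Phi(\infty)^{-1}H_k\,\Phi'(\infty)^{-1}\tag{11}$$
is nonzero.

Now apply Lemma 6 at $c=\infty$, with $(x,\delta)\in\mathcal P_0$ and $G=\Gamma(x,\delta)\in\Omega$. Order the $p_a$ by the eigenvalues in (10). Compare (10) with (6), using $\rho'=G\rho G^{-1}$. Up to invertible diagonal factors on the right,
$$\Phi(\infty)=U(0)x^+,\qquad \Phi'(\infty)^{-1}=GU(0)x^+=V(0)^{-1}x^-\delta^{-1}.$$
So we need all leading principal minors of
$$(x^+)^{-1}\widehat H\,x^-,\qquad \widehat H=U(0)^{-1}H_kV(0)^{-1},\tag{12}$$
to be nonzero. The invertible matrix $\widehat H$ does not depend on $G$. The condition is Zariski open in $x$, and we show that it can be met.

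Let $l<r$ be the last index of a block. The first $l$ columns of $\widehat H$ have rank $l$. Multiplying them on the left by $(I_l\ \ \alpha)$ gives an invertible matrix for generic $\alpha$. The group of block upper unitriangular matrices is irreducible. So it contains a single $u$ for which $u\widehat H$ has nonzero leading minors at the ends of all blocks.

Block Gaussian elimination gives $u\widehat H=\ell h$, with $\ell$ block lower unitriangular and $h$ invertible and block upper triangular. Choose a block diagonal $b$ such that $b^{-1}hb$ is upper triangular. For $x=u^{-1}b$ we have $x^+=u^{-1}b$ and $x^-=b$. Then (12) equals $(b^{-1}\ell b)(b^{-1}hb)$. This is a lower unitriangular matrix times an invertible upper triangular one, so all its leading minors are nonzero.

We thus have one nonempty Zariski-open condition on $\mathcal P$ for each relevant $k$. By Baire's theorem, all of them hold on a dense subset of $\mathcal P_0\cap\Gamma^{-1}(\Omega)$. The image of that subset under $\Gamma$ is dense in $GL_r(\mathbb C)$.

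### 5.5 The trivial case

Let $R=aR_0$, with $R_0$ constant and invertible. Take $C=\mathbb P^1$, any $Z$ with $r$ simple poles, and dual data with $J=R_0$. Put $Y=(wa)\circ Z$. Then (1) holds. Each invertible $H_k$ is a nonzero multiple of $J$, so (11) is diagonal and invertible. The abelianization is normal. This completes the proof of Theorem B. ∎

## 6. Proofs of Theorem C and Corollary D

**Proof of Theorem C.** Write $X^*(z)=X(\bar z)^\dagger$. The $K$-span of the entries of $W$ is closed under complex conjugation, so we may choose the $w_j$ real. Then $R_j^*=R_j$. The map
$$X^\sharp=R_1X^*R_1^{-1}$$
is a conjugate-linear anti-involution of $M_r(K)$. It fixes $z$ and each $R_jR_1^{-1}$, so it preserves $B$ and its centralizer. It also preserves the space $\mathcal U_n$ of Proposition 5 with $R=R_1$, because
$$A^\sharp=(R_1^{-1}AR_1)^*,\qquad R_1^{-1}A^\sharp R_1=A^*.$$

Its fixed points are a real form of $\mathcal U_n$, so they are Zariski dense. In the proof of Theorem A we may therefore take $F=B[A]$ with $A^\sharp=A$, or $F=B$ if $[B:K]=r$. In both cases $F$ is $\sharp$-stable. So $f^\sharp=\overline{f\circ\tau}$ for an antiholomorphic involution $\tau$ of $C$ with $Z\circ\tau=\overline Z$. Moreover,
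$$\rho'(f)=R_1^{-1}\rho(f)R_1=\rho(f^\sharp)^*.$$
Evaluate $f^\sharp\varphi=\rho(f^\sharp)\varphi$ at $\tau p$ and take adjoints. This shows that $\overline{\tau^*L}$, with the basis $\varphi(\tau p)^\dagger$, has the same representation $\rho'$. By Lemma 1, this pair is $(L',\varphi')$.

For almost every real $z$, equation (1) now reads $W=\Phi M\Phi^\dagger$. Here $M$ is indexed by the fibre, $M_{p,\tau p}=\nu(p)$, and all other entries vanish. Since $\Phi$ is invertible, $M$ is positive semidefinite. If $\tau p=p$, this gives $\nu(p)\ge0$. If $\tau p\ne p$, then $M_{pp}=0$, so the whole row vanishes and $\nu(p)=0$. Set $\nu=0$ over the remaining null set.

Now let $W=wR$ with $R$ nontrivial. As above, take $w$ real and $R^*=R$. Rescaling $R$ by a rational function does not change (3). Positive definite matrices are Zariski dense in $GL_r(\mathbb C)$, so we may choose $G\in\Omega$ positive definite. Then $(RG)^\sharp=RG$. For $F=K[RG]$ we also have $R^{-1}\rho R=G\rho G^{-1}$. So the preceding argument applies to the dual abelianization of §5.2.

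For real $z$, the matrix $R(z)G$ is similar to the Hermitian matrix $G^{1/2}R(z)G^{1/2}$, so its eigenvalues are real. We have $y\circ\tau=\bar y$, and $y$ separates the points of a general fibre. Hence $\tau$ fixes every point over a general real $z$. By continuity it fixes every point over $\mathbb R\cup\{\infty\}$.

In particular, the divisors $k\Xi+p_1+\dots+p_l$ are $\tau$-invariant. In conjugate bases, their Gram matrices represent restrictions of the Hermitian form $\int uWu^\dagger d\sigma$. This form is positive definite, because $W$ is positive definite on a set of positive measure. So all $D_n\neq0$. ∎

**Proof of Corollary D.** (1) On the unit circle take
$$R(z)=\sum_{k=0}^{2N}\mu_kz^{2N-k},\qquad w\,d\sigma=\frac{dz}{2\pi i\,z^{2N+1}}.$$
This weight has the moments $\mu_0,\dots,\mu_{2N}$, which determine $(P_k,P_k',H_k)_{k\le N}$. The leading coefficient $\mu_0$ is invertible, so Theorem B applies.

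The Smith exponents at infinity are all equal. At finite points they are nonnegative, with total sum $\deg\det R=2Nr$. So (3) is at most $1-r+(r-1)Nr=(r-1)(rN-1)$. In the trivial case, §5.5 gives genus zero.

(2) The criterion is sufficient by Theorem A. Conversely, let $\widetilde W$ be abelianizable with the same monic sequence. The equations $\int P_kW\,d\sigma=0$ for $k\ge1$ determine all $\mu_k\mu_0^{-1}$. After multiplying $\widetilde W$ on the right by a constant invertible matrix, the two weights therefore have the same moments.

Let $\rho,\rho'$ come from an abelianization of $\widetilde W$. If $f$ has poles only on $\Xi$, then $\rho(f)$ and $\rho'(f)$ are polynomial. So $\rho(f)W-W\rho'(f)$ has the same moments as $\rho(f)\widetilde W-\widetilde W\rho'(f)=0$. By the Weierstrass approximation theorem it vanishes a.e. Such functions $f$ span $\mathbb C(C)$ over $K$. So (7) holds, and $W$ has an abelianization. ∎

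## 7. Examples and sharpness

**A Jordan block.** The weight $\left(\begin{smallmatrix}1&z\\0&1\end{smallmatrix}\right)$ is explicitly excluded in [Ch]. It has a dual abelianization of genus zero. Take $Z=t-1/t$, $\varphi=(1,t^{-1})^{\mathsf T}\sqrt{dt}$, $\varphi'=(t^{-1},1)\sqrt{dt}$ and $Y=t$. The two preimages of $z$ have sum $z$ and product $-1$, so
$$\sum_{Z(t)=z}Y\varphi\varphi'=\sum_{Z(t)=z}\begin{pmatrix}1&t\\t^{-1}&1\end{pmatrix}dt=\begin{pmatrix}1&z\\0&1\end{pmatrix}dz .$$

**Positive weights that do not abelianize.** The matrices $R_jR_1^{-1}$ are independent over $K$, so Theorem A forces $d\le r$. The positive definite weight
$$\begin{pmatrix}2+e^z&1\\1&2+e^{2z}\end{pmatrix}\quad\text{on }[-1,1]$$
has $d=3$. By Corollary D, every finite segment of its orthogonal polynomials comes from Bertola's construction, but the full sequence does not.

**Both fields must be tested.** Let $X=\left(\begin{smallmatrix}0&1\\z&0\end{smallmatrix}\right)$ and $W=(I+e^zX)\operatorname{diag}(z,1)$ on $[-1,1]$. Then $B=K[X]$ is smooth. But $B'$ contains $\left(\begin{smallmatrix}0&1/z\\z^2&0\end{smallmatrix}\right)$, which has a pole at $0$ and characteristic polynomial $y^2-z$. So there is no abelianization.

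**Two independent bundles give more weights.** Take $r=2$, positive genus, and acyclic $L,L'$ with $L\otimes L'\not\cong\omega$. Put $\nu=(1+e^Zf)\nu_0$, with $\nu_0\ne0$ meromorphic and $f\in\mathbb C(C)\setminus K$. Define $W$ by (1) on a compact arc avoiding the poles. Then $W=R_1+e^z\rho(f)R_1$, so $[B:K]=2$. By uniqueness, $W$ has no dual abelianization.

**Large genus is unavoidable in Theorem B.** Let $r=2$, and let $R\in GL_2(K)$ be polynomial of degree $n\ge1$ with coprime entries. Formula (3) gives $g=n-1$. Suppose that $[R]:\mathbb P^1\to\mathbb P^3$ is an embedding. We claim that every dual abelianization has genus at least $n-2$.

Its field is $F=K[RG]$, with $G=J^{-1}$. The traceless part of $RG$, viewed as a form of degree $n$, vanishes only where $[R]=[G^{-1}]$. So it has at most one zero, counted with multiplicity. Remove that zero to get a nowhere vanishing traceless matrix form $A$ of degree $n'\ge n-1$. Locally $F\cap M_2(\mathcal O_c)=\mathcal O_c+\mathcal O_cA$, and by smoothness this is the integral closure of $\mathcal O_c$. The total ramification is therefore the number of zeros of $\det A$, which is $2n'$. Hence the genus is $n'-1\ge n-2$.
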